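\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{cite}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newcommand{\Per}{{\rm Per}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Permanent Bounds for Graph Covers of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Vontobel's conjecture that the permanent of an $M$-fold cover of a nonnegative matrix never exceeds the $M$-th power of the permanent of that matrix. We prove it, for every degree $M$ and all nonnegative weights, for matrices of order three, for matrices with series-parallel support, and for covers of an arbitrary matrix which are twisted in only two lines. The proofs combine exchange inequalities for permanental minors with norm bounds for transfer matrices. We also prove the conjecture for Cayley graphs of finite Coxeter groups, which include all hypercubes and even tori, together with the related conjecture of Csikv\'ari and Imolay for these graphs. The general case is not settled. We show that it is equivalent to an apparently stronger norm inequality, and that its extension to real stable polynomials is false.
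\end{abstract}

\section{Introduction}

Graph covers provide a combinatorial explanation for the behavior of message-passing algorithms. Such algorithms operate locally, and so cannot tell a graph from its covers. For the permanent of a nonnegative matrix, Vontobel \cite{Vontobel} showed that the resulting Bethe approximation is the exponential growth rate, in $M$, of the average permanent of the $M$-fold covers. Gurvits \cite{Gurvits}, building on Schrijver's inequality \cite{Schrijver}, proved that this approximation is a lower bound on the permanent.

Vontobel conjectured that a much stronger property holds: \emph{every} $M$-fold cover should have a permanent no larger than that of $M$ disjoint copies of the matrix \cite{Vontobel}. Ruozzi \cite{Ruozzi} established the corresponding statement for log-supermodular graphical models, but matchings do not belong to that class. Csikv\'ari and Imolay \cite{CI} later proposed the same inequality for the number of Eulerian orientations.

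Several cases of Vontobel's conjecture are known. It holds for the all-one matrix \cite{Vontobel}, and some other structured matrices were considered in \cite{Smarandache}. It holds for $M=2$ by an argument of Csikv\'ari \cite{Csikvari}, see also \cite{Lelarge}, and hence for towers of two-fold covers. Huang, Kashyap and Vontobel \cite{HKV} proved it on average over all $M$-fold covers. For a matrix of order $n$, the bound of Anari and Rezaei \cite{AR} gives it up to a factor $2^{nM/2}$, which the recent work of Dong and Jain \cite{DJ} reduces to $2^{2nM/g}$ for covers of girth $g$. A proof of the general statement was announced in the preprint \cite{SH}. We have not verified that argument and do not use it, and the later papers \cite{CI,HKV} treat consequences of the statement as conjectures.

In this paper, we prove the exact inequality for individual covers of arbitrary degree in three settings. We first treat covers of an arbitrary matrix whose nontrivial permutations lie in two lines (rows or columns). This settles the conjecture in order three. We then show that the transfer matrices of two-terminal networks obey a norm bound which survives series and parallel composition. This settles the conjecture for all matrices whose support has no $K_4$ minor, and for a larger class built from arbitrary untwisted pieces. Finally, we treat a family of graphs of unbounded treewidth by the reflection method of \cite{HL79,Lieb,CL}. These results fall short of the full conjecture. To clarify what remains, we show that the norm bound is necessary as well as sufficient for it.

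\subsection{Notation}
We write $[M]=\{1,\ldots,M\}$, and $S^c$ for the complement of $S$ in $[M]$. The group of permutations of $[M]$ is $\mathcal{S}_M$. Matrices are set in bold face, $\|\cdot\|$ is the spectral norm, and $\Per(\cdot)$ is the permanent. The sub-matrix of $\bf A$ with rows $I$ and columns $J$ is ${\bf A}[I,J]$, and the one obtained by deleting these rows and columns is ${\bf A}(I|J)$. The empty matrix has permanent one, and $0^0=1$.

For a graph $G$ with nonnegative edge weights, $Z(G)$ is the sum, over all perfect matchings, of the product of the edge weights. The \emph{support} of a nonnegative square matrix ${\bf A}=(a_{ij})$ is the bipartite graph which joins row $i$ to column $j$, with weight $a_{ij}$, whenever $a_{ij}>0$. For this graph, $Z(G)=\Per({\bf A})$. We call the two vertex classes of any bipartite graph its rows and its columns.

\section{Cover Model and Two-Terminal Networks}

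\subsection{Cover Model}
Assign to every edge $vw$ of $G$ a permutation $\pi_{vw}\in\mathcal{S}_M$, with $\pi_{wv}=\pi_{vw}^{-1}$. The $M$-fold cover $G^\pi$ has vertices $(v,m)$, $m\in[M]$. It joins $(v,m)$ to $(w,\pi_{vw}(m))$ by an edge with the weight of $vw$. The vertices with second coordinate $m$ form the $m$-th \emph{sheet}. An edge is \emph{twisted} if its permutation is not the identity. When $G$ is the support of $\bf A$, the cover is the support of the matrix ${\bf A}^\pi$ in which $a_{ij}$ is replaced by $a_{ij}$ times the permutation matrix of $\pi_{ij}$.

\begin{conjecture}[Vontobel \cite{Vontobel}]\label{conj}
For every nonnegative square matrix $\bf A$ and every $M$-fold cover,
\begin{equation}\label{eq:main}
\Per({\bf A}^\pi)\le \Per({\bf A})^M .
\end{equation}
\end{conjecture}

Equality holds when no edge is twisted. Note that relabeling the $M$ copies of a vertex changes $\pi$ but not the permanent. In particular, by relabeling the copies of the columns we can make all edges at any one row untwisted.

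\subsection{Two-Terminal Networks}
A \emph{network} $N$ is a weighted bipartite graph with two distinct terminals $u$ and $v$. Its other vertices form the \emph{interior}. Let $\epsilon_w=1$ if $w$ is a row and $\epsilon_w=-1$ if $w$ is a column. Let $\delta(N)$ be the number of interior columns minus the number of interior rows.

Given a cover of $N$ and sets $S,S'\subseteq[M]$, let $T(S,S')$ be the total weight of the matchings of $N^\pi$ which cover all copies of the interior, exactly the copies $S$ of $u$, and exactly the copies $S'$ of $v$. Counting rows and columns shows that such matchings can exist only if
\begin{equation}\label{eq:charge}
\epsilon_u|S|+\epsilon_v|S'|=M\delta(N).
\end{equation}

We call $N$ \emph{flexible} if $\delta(N)=(\epsilon_u+\epsilon_v)/2$. In this case, (\ref{eq:charge}) reads $|S'|=|S|$ for terminals on opposite sides, and $|S'|=M-|S|$ for terminals on the same side. The numbers $T(S,S')$ with $|S|=K$ therefore form a square \emph{transfer matrix} ${\bf T}_K$ of order $\binom MK$. The network $N$ itself has two states. We write $y$ for the total weight of the matchings of $N$ which cover the interior and $u$, and $x$ for the total weight of those which cover the interior but not $u$.

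\begin{definition}
A flexible network, with a given $M$-fold cover, is \emph{contractive} if
\begin{equation}\label{eq:contr}
\|{\bf T}_K\|\le x^{M-K}y^K,\qquad 0\le K\le M .
\end{equation}
\end{definition}

This property is unaffected by interchanging the two terminals, or by interchanging rows and columns.

\section{Upper Bounds for Arbitrary Weights}

In this section, we prove (\ref{eq:main}) under conditions which involve only the support and the positions of the twisted edges. We begin with the required properties of permanental minors and transfer matrices.

\subsection{Minors and Transfer Matrices: Basic Properties}

The first lemma contains two exchange inequalities. They are instances of the standard alternating-path argument; see, e.g., \cite{HL72}.

\begin{lemma}\label{lem:exchange}
Let $\bf B$ be a nonnegative matrix.
\begin{enumerate}
\item[(a)] Suppose that $\bf B$ has two more columns than rows. Put $f(j,k)=\Per({\bf B}(\emptyset|\{j,k\}))$ for $j\ne k$, and $f(j,j)=0$. Then
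\begin{equation}\label{eq:ptolemy}
f(j,j')f(k,k')\le f(j,k)f(j',k')+f(j,k')f(j',k).
\end{equation}
\item[(b)] Suppose that $\bf B$ is square and $\Per({\bf B})>0$. Let $\bf G$ have the entries $g_{ij}=\Per({\bf B}(i|j))/\Per({\bf B})$. Then, for $|I|=|J|$,
\begin{equation}\label{eq:wick}
\Per({\bf B}(I|J))\le \Per({\bf B})\,\Per({\bf G}[I,J]).
\end{equation}
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app:exchange}. The next two lemmas supply contractive networks.

\begin{lemma}\label{lem:primitive}
A flexible network is contractive if each of its twisted edges is incident with a terminal.
\end{lemma}

The proof is given in Appendix \ref{app:primitive}. No assumption is made on the structure of the interior.

The \emph{series composition} of networks with terminals $(u,w)$ and $(w,v)$, which share only the vertex $w$, is their union with terminals $(u,v)$. The \emph{parallel composition} of two edge-disjoint networks, which share only their terminals $(u,v)$, is their union with the same terminals.

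\begin{lemma}\label{lem:compose}
Let $N$ be the series or parallel composition of two contractive networks. If $N$ is flexible, then it is contractive.
\end{lemma}

The proof is given in Appendix \ref{app:compose}.

\subsection{Covers Twisted in Two Lines}

\begin{theorem}\label{thm:two}
Let $\bf A$ be any nonnegative square matrix, and let $M\ge1$. If all twisted edges lie in the union of two lines of $\bf A$, then (\ref{eq:main}) holds. In particular, Conjecture \ref{conj} is true for all matrices of order at most three.
\end{theorem}

\begin{IEEEproof}
Suppose first that the lines are a row $u$ and a column $v$. With these terminals, the support is a flexible network with $y=\Per({\bf A})$, and ${\bf T}_M$ is the scalar $\Per({\bf A}^\pi)$. The result then follows from Lemma \ref{lem:primitive}.

By transposition, it remains to treat rows 1 and 2. Let $\bf B$ consist of the other rows, and define $f$ as in Lemma \ref{lem:exchange}(a), so that
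\begin{equation}\label{eq:laplace}
\Per({\bf A})=\sum_{j,k}a_{1j}a_{2k}f(j,k).
\end{equation}
In a perfect matching of the cover, copy $m$ of row 1 is matched to some column $j_m$ in the sheet $s_m=\pi_{1j_m}(m)$. Likewise, copy $l$ of row 2 is matched to some column $k_l$ in the sheet $t_l=\pi_{2k_l}(l)$. Since the other rows are untwisted, every sheet must receive exactly two of these $2M$ copies. Call the pair of sequences $({\bf j},{\bf k})$ admissible if this is so. Then
\begin{equation}\label{eq:tokens}
\Per({\bf A}^\pi)=\sum_{({\bf j},{\bf k})\ {\rm admissible}}F({\bf j},{\bf k})\prod_{m=1}^M a_{1j_m}a_{2k_m},
\end{equation}
where $F({\bf j},{\bf k})$ is the product, over the sheets, of $f$ evaluated at the two columns used in that sheet.

Fix a sequence $\bf j$ which occurs in (\ref{eq:tokens}). Let $D$ be the set of sheets receiving two copies of row 1, and $E$ the set of sheets receiving none. These sets have equal size, so we can fix a bijection $\beta:D\to E$. Put $\tau(m)=\beta(s_m)$ if $s_m\in D$, and $\tau(m)=s_m$ otherwise. The map $\tau$ depends only on $\bf j$.

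Now let $({\bf j},{\bf k})$ be admissible. Each sheet in $E$ receives two copies of row 2, and each sheet outside $D\cup E$ receives one copy of each row. For every $s\in D$, apply (\ref{eq:ptolemy}) to the factors of $F$ belonging to the sheets $s$ and $\beta(s)$. Multiplying out gives
\begin{equation}\label{eq:expanded}
F({\bf j},{\bf k})\le\sum_{\sigma}\prod_{m=1}^M f(j_m,k_{\sigma(m)}),
\end{equation}
where $\sigma$ ranges over the permutations of $[M]$ with $t_{\sigma(m)}=\tau(m)$ for all $m$. Set $\tilde k_m=k_{\sigma(m)}$. The condition on $\sigma$ says that
\begin{equation}
\sigma(m)=\pi_{2\tilde k_m}^{-1}(\tau(m)).
\end{equation}
Thus $\tilde{\bf k}$ determines $\sigma$, and then also $\bf k$. In other words, for fixed $\bf j$ the map $({\bf k},\sigma)\mapsto\tilde{\bf k}$ is injective. Substituting (\ref{eq:expanded}) into (\ref{eq:tokens}), we obtain
\begin{equation}
\Per({\bf A}^\pi)\le\sum_{{\bf j},\tilde{\bf k}}\prod_{m=1}^M a_{1j_m}a_{2\tilde k_m}f(j_m,\tilde k_m),
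\end{equation}
where the sum is now unrestricted. By (\ref{eq:laplace}), it equals $\Per({\bf A})^M$.

For a matrix of order three, we make the third row untwisted by relabeling and apply the case of two rows. Orders one and two are covered directly.
\end{IEEEproof}

\subsection{Series-Parallel Structure}

Let $X$ be a set of vertices of $G$. A \emph{piece} of $G$ is either an edge with both ends in $X$, or a component of $G-X$ together with its edges to $X$ and their ends. Suppose that every piece contains at most two vertices of $X$. The \emph{skeleton} is then the multigraph on $X$ which has one edge for each piece containing two vertices of $X$, joining those two vertices.

\begin{theorem}\label{thm:sp}
Let $G$ be the support of a nonnegative square matrix $\bf A$. Suppose that $X$ contains an end of every twisted edge, that every piece contains at most two vertices of $X$, and that the skeleton has no $K_4$ minor. Then (\ref{eq:main}) holds. In particular, Conjecture \ref{conj} is true for every matrix whose support has no $K_4$ minor.
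\end{theorem}

\begin{IEEEproof}
A perfect matching of $G^\pi$ projects to an $M$-regular bipartite multigraph on the vertices of $G$. By K\"onig's theorem, this multigraph is a union of $M$ perfect matchings of $G$. Hence both sides of (\ref{eq:main}) vanish if $G$ has no perfect matching. Moreover, deleting the edges which lie in no perfect matching of $G$ changes neither side. The hypotheses survive this deletion, because every new piece is contained in an old one. Both sides are also multiplicative over components.

We may therefore assume that $G$ is connected and that each edge lies in a perfect matching. Then $G$ has no cut vertex. Indeed, if $w$ is matched into a component of $G-w$, then that component is the only one of odd order, so all edges at $w$ lead to the same component.

If $G$ has only one piece, then $|X|\le2$ and Theorem \ref{thm:two} applies. Otherwise, every piece contains exactly two vertices of $X$, and the skeleton is connected and has no cut vertex. We use the following classical fact \cite{Duffin}. If a loopless connected multigraph has at least two edges, no cut vertex and no $K_4$ minor, then deleting any edge $uv$ leaves a graph which can be built from single edges by series and parallel compositions, with terminals $(u,v)$. Accordingly, $G$ is the union of one piece $N_1$ and a network $N_2$ with the same terminals, built from the other pieces by such compositions.

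Let $N$ be any network occurring in this construction, including $N_1$ and $N_2$. It meets the rest of $G$ only in its terminals, and each terminal has an incident edge inside $N$ and one outside $N$. Both edges lie in perfect matchings. Thus (\ref{eq:charge}), with $M=1$, has a solution with $|S|=0$ and a solution with $|S|=1$. This forces $\delta(N)=(\epsilon_u+\epsilon_v)/2$, so $N$ is flexible. The pieces are contractive by Lemma \ref{lem:primitive}, and hence $N_1$ and $N_2$ are contractive by Lemma \ref{lem:compose}.

Attach the index $i$ to the quantities belonging to $N_i$. Every copy of a terminal is covered by exactly one of the two networks. Therefore
\begin{align}
Z(G^\pi)&=\sum_{S,S'}T^{(1)}(S,S')\,T^{(2)}(S^c,S'^c)\nonumber\\
&\le\sum_{K=0}^M\binom MK\|{\bf T}^{(1)}_K\|\,\|{\bf T}^{(2)}_{M-K}\|\nonumber\\
&\le\sum_{K=0}^M\binom MK (x_1y_2)^{M-K}(y_1x_2)^K ,
\end{align}
where we used $|\tr({\bf P}{\bf Q}^T)|\le d\,\|{\bf P}\|\|{\bf Q}\|$ for matrices of order $d$. The last sum is $(x_1y_2+y_1x_2)^M=Z(G)^M$. The final statement of the theorem is the case where $X$ contains all vertices.
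\end{IEEEproof}

\section{Symmetric Graphs and Equivalent Conditions}

\subsection{Cayley Graphs of Finite Coxeter Groups}

We now consider graphs whose treewidth can be arbitrarily large. Let $W$ be a nontrivial finite Coxeter group. Its Cayley graph has the edges $\{w,ws\}$, where $s$ is a simple generator, and is bipartite according to the parity of the length $\ell(w)$. We give each edge a nonnegative weight depending only on $s$. Single edges and even cycles are of this form, and so are their Cartesian products, namely hypercubes and tori with even side lengths.

The argument below follows Lieb's proof of the flux phase theorem \cite{Lieb}. Reflection positivity for dimers goes back to \cite{HL79}, and reflection groups were used to prove graph inequalities in \cite{CL}.

\begin{theorem}\label{thm:cox}
Let $G$ be a weighted Cayley graph as above. Then $Z(G^\pi)\le Z(G)^M$ for every $M$-fold cover. The same inequality holds if $Z$ is replaced by the total weight of all matchings, or by the number of Eulerian orientations.
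\end{theorem}

\begin{IEEEproof}
Among all $\pi$ which maximize $Z(G^\pi)$, choose one with the fewest twisted edges. We may assume that the maximum is positive. It suffices to show that no edge is twisted.

Suppose that $e=\{w,ws\}$ is twisted, and put $r=wsw^{-1}$. Left multiplication by $r$ is a weight-preserving automorphism of $G$. By the standard theory of reflections \cite{BB}, it interchanges the halves $W_+=\{z:\ell(rz)>\ell(z)\}$ and $W_-=W\setminus W_+$, and every edge between the halves has the form $\{z,rz\}$. These edges form the \emph{wall}, which contains $e$.

Let $\omega$ record which lifts of the wall edges are used, each lift being labeled by the sheet of its end over $W_+$. Let $\phi_+(\omega)$ be the total weight of the ways to complete the matching over $W_+$, multiplied by the square root of the weight of $\omega$. Define $\phi_-$ in the same way, with labels taken over $W_-$. The wall permutations induce a bijection $\Pi$ between the two labelings, and
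\begin{equation}\label{eq:rp}
Z(G^\pi)^2=\Bigl(\sum_\omega\phi_+(\omega)\phi_-(\Pi\omega)\Bigr)^2
\le\sum_\omega\phi_+(\omega)^2\sum_\omega\phi_-(\omega)^2 .
\end{equation}
Let $\pi_\pm$ agree with $\pi$ inside $W_\pm$, be the mirror image of this assignment inside the other half, and be the identity on the wall. The right-hand side of (\ref{eq:rp}) is $Z(G^{\pi_+})Z(G^{\pi_-})$, so both $\pi_+$ and $\pi_-$ are maximizers. Their average number of twisted edges is the number of twisted edges of $\pi$ outside the wall. Since $e$ is twisted, one of them has fewer twisted edges than $\pi$, which is a contradiction.

This argument applies unchanged to all matchings. For Eulerian orientations, let $\omega$ record the directions of the lifted wall edges, and let $\phi_\pm$ count the balanced completions. Reversing all edges shows that $\phi_\pm$ is invariant under reversal of $\omega$. Hence $\sum_\omega\phi_\pm(\omega)^2$ again counts the Eulerian orientations of $G^{\pi_\pm}$, and the same conclusion follows.
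\end{IEEEproof}

\subsection{Necessary and Sufficient Conditions}

The bound (\ref{eq:contr}) controls a norm, whereas (\ref{eq:main}) only involves traces. The next theorem shows that nothing is lost by working with the former.

\begin{theorem}\label{thm:equiv}
Let $\Gamma$ be a subgroup of $\mathcal{S}_M$, and consider covers whose permutations all lie in $\Gamma$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Inequality (\ref{eq:main}) holds for all nonnegative square matrices.
\item[(ii)] Every flexible network with $x,y>0$ is contractive.
\item[(iii)] For all nonnegative square matrices, (\ref{eq:main}) holds coefficient by coefficient when both sides are regarded as polynomials in any one entry.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Assume (i), and let $N$ be flexible with $x,y>0$. If its terminals are on the same side, attach an untwisted edge of weight one at $v$ and take its new end as the second terminal. This only relabels the columns of ${\bf T}_K$. We may thus suppose that $u$ is a row and $v$ is a column.

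Let $N'$ be a copy of $N$ with rows and columns interchanged. Read from its row terminal to its column terminal, it has the transfer matrices ${\bf T}_K^T$. Arrange $L$ copies of $N$ and $L$ copies of $N'$ alternately in a ring. Join the column terminal of each copy to the row terminal of the next by an untwisted edge of weight $t=y/x$. A perfect matching of the ring uses either all of the joining edges or none, so the ring has
\begin{equation}
Z=(tx)^{2L}+y^{2L}=2y^{2L}.
\end{equation}
Applying (i) to the ring gives
\begin{equation}
\sum_{K=0}^M t^{2L(M-K)}\,\tr\bigl(({\bf T}_K{\bf T}_K^T)^L\bigr)\le 2^My^{2LM}.
\end{equation}
Each trace is at least $\|{\bf T}_K\|^{2L}$. Taking $2L$-th roots and letting $L\to\infty$ yields $t^{M-K}\|{\bf T}_K\|\le y^M$, which is (\ref{eq:contr}).

Assume (ii). By continuity, it suffices to prove (iii) for positive matrices of order at least two. Deleting the edge $uv$, of weight $a$, leaves a flexible network with $x,y>0$, and $\Per({\bf A})=ax+y$. The coefficient of $a^{M-K}$ in $\Per({\bf A}^\pi)$ is
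\begin{equation}
\sum_{|S|=K}T(S,\pi_{uv}(S))\le\binom MK\|{\bf T}_K\|\le\binom MKx^{M-K}y^K .
\end{equation}
This proves (iii), which clearly implies (i).
\end{IEEEproof}

Theorem \ref{thm:equiv} also enlarges the scope of Theorem \ref{thm:sp}. If $\Gamma$ is a $2$-group, then each of its subgroups is reached by a chain of steps of index two. The corresponding covers are therefore disjoint unions of towers of two-fold covers, and (i) holds by the case $M=2$ of (\ref{eq:main}) \cite{Csikvari,Lelarge}. The networks in the proof of Theorem \ref{thm:sp} all have $x,y>0$. Consequently, that theorem remains valid if some pieces have twisted edges which avoid $X$, provided that the permutations on each such piece generate a $2$-group. The group may differ from piece to piece.

\section{Examples}

We first illustrate the bounds. For a matrix of order two, put $p=a_{11}a_{22}$ and $q=a_{12}a_{21}$. If the product of the four permutations around the support has cycle lengths $\ell_1,\ldots,\ell_c$, then
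\begin{equation}
\Per({\bf A}^\pi)=\prod_{i=1}^c(p^{\ell_i}+q^{\ell_i})\le(p+q)^M .
\end{equation}
A positive matrix of order three has the nonplanar support $K_{3,3}$, and its covers involve four independent permutations. All of them are handled by Theorem \ref{thm:two}. Theorem \ref{thm:sp} applies to every cover of a tridiagonal matrix or of a matrix with outerplanar support. Theorem \ref{thm:cox} shows, for instance, that an $M$-fold cover of the three-dimensional cube has at most $9^M$ perfect matchings.

The Bethe lower bound extends from permanents to models defined by real stable polynomials \cite{AO,SV}. Our last example shows that (\ref{eq:main}) does not, even for $M=2$. For positive semidefinite matrices ${\bf Q}_1,\ldots,{\bf Q}_n$ of order $n$, the mixed discriminant is the coefficient of $t_1\cdots t_n$ in the real stable polynomial $\det(\sum_it_i{\bf Q}_i)$. It reduces to a permanent when the matrices are diagonal. Let
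\begin{equation}
{\bf U}=\left(\begin{array}{rrrr}0&1&1&1\\-1&0&1&1\\-1&-1&0&1\\-1&-1&-1&0\end{array}\right),
\qquad {\bf Q}_i={\bf e}_i{\bf e}_i^T+{\bf u}_i{\bf u}_i^T,
\end{equation}
where ${\bf e}_i$ and ${\bf u}_i$ are the $i$-th columns of the identity matrix and of $\bf U$. By the Cauchy-Binet formula, the mixed discriminant is
\begin{equation}
\sum_S\det({\bf U}[S,S])^2=1+6+1=8 .
\end{equation}
Form a two-fold cover on $\mathbb{R}^4\oplus\mathbb{R}^4$ by placing, for each $i$ and each sheet, the term ${\bf e}_i{\bf e}_i^T$ in that sheet and the term ${\bf u}_i{\bf u}_i^T$ in the other. The mixed discriminant of these eight matrices is
\begin{equation}
\sum_{|S|=|S'|}\det({\bf U}[S,S'])^2\det({\bf U}[S',S])^2=\sum_{|S|=|S'|}\det({\bf U}[S,S'])^4 .
\end{equation}
In orders $0,1,2,3,4$, the matrix $\bf U$ has $1,12,30,12,1$ minors of modulus one, respectively. It also has two minors of order two with modulus two, and all other minors vanish. The sum is therefore $56+32=88$, which exceeds $8^2$.

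\section{Conclusions}

We have proved Vontobel's covering inequality in every degree for matrices of order three, for series-parallel supports, for covers twisted in two lines, and for Cayley graphs of finite Coxeter groups. For the last family, we also obtained the inequality of Csikv\'ari and Imolay. Our arguments do not settle the conjecture for general matrices, even in order four. What remains is equivalent to the contractivity of all flexible networks with positive state weights, and it cannot be deduced from real stability alone.

\appendices

\section{Proof of Lemma \ref{lem:exchange}}\label{app:exchange}

(a) If $j=j'$ or $k=k'$, the left-hand side of (\ref{eq:ptolemy}) vanishes. If the two pairs share a column, it equals one of the terms on the right. We may thus take the four columns to be distinct.

Let $\mu$ match all rows of $\bf B$ and miss the columns $j,j'$, and let $\nu$ match all rows and miss $k,k'$. In $\mu\cup\nu$, the alternating path starting at $j$ enters each row by an edge of $\nu$ and leaves it by an edge of $\mu$. It therefore ends at $k$ or at $k'$. Interchange $\mu$ and $\nu$ along this path. In the first case, the new matchings miss $\{j',k\}$ and $\{j,k'\}$. In the second case, they miss $\{j',k'\}$ and $\{j,k\}$. The operation preserves the product of the weights, and it is undone by switching the same path again. This gives (\ref{eq:ptolemy}).

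(b) Fix $i\in I$. Let $\mu$ be a perfect matching of ${\bf B}(I|J)$, and $\nu$ a perfect matching of $\bf B$. The alternating path starting at row $i$ enters columns by edges of $\nu$ and rows by edges of $\mu$, so it ends at a column $j\in J$. Switching along it gives
\begin{equation}
\Per({\bf B}(I|J))\,\Per({\bf B})\le\sum_{j\in J}\Per({\bf B}(i|j))\,\Per({\bf B}(I\setminus\{i\}|J\setminus\{j\})).
\end{equation}
Dividing by $\Per({\bf B})$, and using induction on $|I|$ together with the expansion of $\Per({\bf G}[I,J])$ along row $i$, we obtain (\ref{eq:wick}).

\section{Proof of Lemma \ref{lem:primitive}}\label{app:primitive}

For a matrix $\bf D$ of order $M$, let ${\bf C}_K({\bf D})$ have the entries $\Per({\bf D}[S,S'])$, where $|S|=|S'|=K$. Suppose that $\bf D$ is nonnegative with all line sums equal to $c$. The sum of row $S$ of ${\bf C}_K({\bf D})$ consists of some of the terms in the product of the row sums of $\bf D$ indexed by $S$, so it is at most $c^K$. The same holds for columns. By Schur's test,
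\begin{equation}\label{eq:compound}
\|{\bf C}_K({\bf D})\|\le c^K .
\end{equation}
Let $\bf B$ be the matrix of edge weights of the interior. By hypothesis, the interior lifts to $M$ disjoint copies, one in each sheet.

\emph{Case 1}: $u$ is a row and $v$ is a column. Here $\bf B$ is square and $x=\Per({\bf B})$. By adding untwisted interior edges of small weight and passing to the limit, we may assume that $x>0$. With $g_{ij}$ as in Lemma \ref{lem:exchange}(b), define
\begin{equation}
[{\bf D}]_{ml}=a_{uv}\,1\{\pi_{uv}(m)=l\}+\sum_{i,j}a_{uj}a_{iv}g_{ij}\,1\{\pi_{iv}(\pi_{uj}(m))=l\},
\end{equation}
where $i$ and $j$ range over the interior rows and columns, and absent edges contribute zero. This is a nonnegative combination of permutation matrices. Its line sums are
\begin{equation}
a_{uv}+\sum_{i,j}a_{uj}a_{iv}g_{ij}=y/x .
\end{equation}

In a matching counted by $T(S,S')$, fix the edges at the copies of the terminals. In sheet $s$, they remove a set $J_s$ of columns and a set $I_s$ of rows, which must have equal sizes. By (\ref{eq:wick}), the completions have total weight
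\begin{equation}
\prod_{s=1}^M\Per({\bf B}(I_s|J_s))\le x^M\prod_{s=1}^M\Per({\bf G}[I_s,J_s]).
\end{equation}
Expanding the right-hand side pairs each copy of $u$ matched into a sheet with a copy of $v$ matched into the same sheet. Together with the direct edges from $u$ to $v$, this gives a bijection from $S$ to $S'$ and a choice of one term of $[{\bf D}]_{ml}$ for each pair $(m,l)$. Different terminal edges or pairings give different terms in the expansion of $\Per({\bf D}[S,S'])$. Hence
\begin{equation}
0\le T(S,S')\le x^M\,\Per({\bf D}[S,S']).
\end{equation}
The spectral norm is monotone in the entries of a nonnegative matrix, so (\ref{eq:compound}) gives $\|{\bf T}_K\|\le x^M(y/x)^K$.

\emph{Case 2}: $u$ and $v$ are rows. Here $\bf B$ has one more column than rows, so each sheet receives exactly one copy of a terminal. Put $w_j=\Per({\bf B}(\emptyset|j))$, and define
\begin{equation}
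[{\bf P}]_{ms}=\sum_ja_{uj}w_j\,1\{\pi_{uj}(m)=s\},\qquad
[{\bf Q}]_{ls}=\sum_ja_{vj}w_j\,1\{\pi_{vj}(l)=s\}.
\end{equation}
The line sums of $\bf P$ equal $y$, and those of $\bf Q$ equal $x$. Summing over the set $R$ of sheets which receive a copy of $u$, we find
\begin{equation}
T(S,S')=\sum_{|R|=K}\Per({\bf P}[S,R])\,\Per({\bf Q}[S',R^c]).
\end{equation}
Thus, up to a relabeling of the inner index, ${\bf T}_K={\bf C}_K({\bf P}){\bf C}_{M-K}({\bf Q})^T$, and (\ref{eq:compound}) gives $\|{\bf T}_K\|\le y^Kx^{M-K}$.

The other cases follow by interchanging the terminals, or rows and columns.

\section{Proof of Lemma \ref{lem:compose}}\label{app:compose}

For the series composition, we have
\begin{equation}
T(S,S')=\sum_RT^{(1)}(S,R)\,T^{(2)}(R^c,S').
\end{equation}
If $u$ and $w$ are on opposite sides, then $|R^c|=M-K$, $x=x_1y_2$ and $y=y_1x_2$. Hence
\begin{equation}
\|{\bf T}_K\|\le\|{\bf T}^{(1)}_K\|\,\|{\bf T}^{(2)}_{M-K}\|\le x_1^{M-K}y_1^K\,x_2^Ky_2^{M-K}=x^{M-K}y^K .
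\end{equation}
If they are on the same side, then $|R^c|=K$, $x=x_1x_2$ and $y=y_1y_2$. The result then follows from $\|{\bf T}_K\|\le\|{\bf T}^{(1)}_K\|\,\|{\bf T}^{(2)}_K\|$.

For the parallel composition, $\delta(N)=\delta(N_1)+\delta(N_2)$. All three numbers equal $(\epsilon_u+\epsilon_v)/2$, so the terminals are on opposite sides. Thus $x=x_1x_2$, $y=y_1x_2+x_1y_2$, and
\begin{equation}
T(S,S')=\sum_{R\subseteq S,\;R'\subseteq S'}T^{(1)}(R,R')\,T^{(2)}(S\setminus R,S'\setminus R').
\end{equation}
For $0\le k\le K$, let ${\bf V}_k$ send the basis vector ${\bf e}_S$, $|S|=K$, to
\begin{equation}
\sum_{R\subseteq S,\;|R|=k}{\bf e}_R\otimes{\bf e}_{S\setminus R}.
\end{equation}
These images are orthogonal and have squared length $\binom Kk$, so $\|{\bf V}_k\|^2=\binom Kk$. Since
\begin{equation}
{\bf T}_K=\sum_{k=0}^K{\bf V}_k^T\bigl({\bf T}^{(1)}_k\otimes{\bf T}^{(2)}_{K-k}\bigr){\bf V}_k,
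\end{equation}
we conclude that
\begin{equation}
\|{\bf T}_K\|\le\sum_{k=0}^K\binom Kk x_1^{M-k}y_1^k\,x_2^{M-K+k}y_2^{K-k}
=(x_1x_2)^{M-K}(y_1x_2+x_1y_2)^K ,
\end{equation}
which is (\ref{eq:contr}).

\begin{thebibliography}{99}

\bibitem{Vontobel} P. O. Vontobel, ``The Bethe permanent of a nonnegative matrix,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 3, pp. 1866--1901, 2013.

\bibitem{Gurvits} L. Gurvits, ``Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation,'' arXiv:1106.2844, 2011.

\bibitem{Schrijver} A. Schrijver, ``Counting 1-factors in regular bipartite graphs,'' \emph{J. Combin. Theory Ser. B}, vol. 72, pp. 122--135, 1998.

\bibitem{Ruozzi} N. Ruozzi, ``The Bethe partition function of log-supermodular graphical models,'' in \emph{Adv. Neural Inf. Process. Syst.}, 2012.

\bibitem{CI} P. Csikv\'ari and A. Imolay, ``Covers, orientations and factors,'' \emph{Electron. J. Combin.}, vol. 27, 2020.

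\bibitem{Smarandache} R. Smarandache, ``Pseudocodewords from Bethe permanents,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

\bibitem{Csikvari} P. Csikv\'ari, ``Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems,'' \emph{J. Eur. Math. Soc.}, vol. 19, pp. 1811--1844, 2017.

\bibitem{Lelarge} M. Lelarge, ``Counting matchings in irregular bipartite graphs and random lifts,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2017.

\bibitem{HKV} Y. Huang, N. Kashyap, and P. O. Vontobel, ``Degree-$M$ Bethe and Sinkhorn permanent based bounds on the permanent of a non-negative matrix,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.

\bibitem{AR} N. Anari and A. Rezaei, ``A tight analysis of Bethe approximation for permanent,'' in \emph{Proc. IEEE Symp. Found. Comput. Sci.}, 2019.

\bibitem{DJ} D. Dong and V. Jain, ``Optimal girth-dependent bounds for the Bethe approximation of the permanent,'' arXiv:2609.02017, 2026.

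\bibitem{SH} R. Smarandache and M. Haenggi, ``Bounding the Bethe and the degree-$M$ Bethe permanents,'' arXiv:1503.02217, 2015.

\bibitem{HL79} O. J. Heilmann and E. H. Lieb, ``Lattice models for liquid crystals,'' \emph{J. Stat. Phys.}, vol. 20, pp. 679--693, 1979.

\bibitem{Lieb} E. H. Lieb, ``Flux phase of the half-filled band,'' \emph{Phys. Rev. Lett.}, vol. 73, pp. 2158--2161, 1994.

\bibitem{CL} D. Conlon and J. Lee, ``Finite reflection groups and graph norms,'' \emph{Adv. Math.}, vol. 315, pp. 130--165, 2017.

\bibitem{HL72} O. J. Heilmann and E. H. Lieb, ``Theory of monomer-dimer systems,'' \emph{Commun. Math. Phys.}, vol. 25, pp. 190--232, 1972.

\bibitem{Duffin} R. J. Duffin, ``Topology of series-parallel networks,'' \emph{J. Math. Anal. Appl.}, vol. 10, pp. 303--318, 1965.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}. New York: Springer, 2005.

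\bibitem{AO} N. Anari and S. Oveis Gharan, ``A generalization of permanent inequalities and applications in counting and optimization,'' in \emph{Proc. ACM Symp. Theory Comput.}, 2017.

\bibitem{SV} D. Straszak and N. K. Vishnoi, ``Belief propagation, Bethe approximation and polynomials,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.

\end{thebibliography}

\end{document}
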